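\documentclass[a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,bbm,esint}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\avgL}{\textit{\L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\body}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dil}{Dil}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfntn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Convex body domination for multi-scale operators]{A short proof of convex body domination for multi-scale operators}
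\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beltran, Roos and Seeger proved sparse bounds for a large class of multi-scale operators between Banach space valued functions, and Laukkarinen upgraded these bounds to convex body domination. We give a short, self-contained proof of the latter theorem, which contains the former as a special case. The analytic part consists of one averaging identity and the ordinary dyadic Calder\'on--Zygmund decomposition. The argument also lowers the dependence on the number $n$ of components from $n^{\frac32+\frac1p+\frac1{q'}}$ to $n^2$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\begingroup\hypersetup{linkcolor=black}
\tableofcontents
\endgroup

\section{Introduction}

Since the work of Lerner \cite{Ler}, a standard way to prove weighted inequalities has been to bound an operator by a sum of averages over a sparse family of cubes. For matrix weights, averages of absolute values are too crude. Nazarov et al.\ \cite{NPTV} therefore replaced them by convex bodies, which remember the size of a vector function in each direction, and Hyt\"onen \cite{Hyt} developed this method for functions with values in Banach spaces.

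Beltran et al.\ \cite{BRS} obtained sparse bounds for sums
\[
T=\sum_{j=N_1}^{N_2}T_j,
\]
in which $T_j$ acts at distances up to $2^j$, maps $L^p$ to $L^q$ with a little regularity, and the partial sums obey endpoint bounds at $p$ and $q$. Laukkarinen \cite[Theorem 3.3]{Lau} showed that these operators satisfy convex body domination and derived matrix-weighted bounds for them and their commutators. His proof adapts that of \cite{BRS}. It uses a Whitney decomposition and an induction on the number of scales, splits the error into eight terms, and imports from \cite{BRS} a regularity estimate for conditional expectations. More recently, Laukkarinen and Lorist \cite{LL} proved that sparse domination implies convex body domination in general. For scalar-valued components and $p<q$ this gives a second route, which takes the theorem of \cite{BRS} as its input. Both routes thus contain the scalar argument of \cite{BRS}, where most of the work lies. A related scalar theorem, under different hypotheses and also based on Whitney coverings, is due to Conde-Alonso et al.\ \cite{CDPV}.

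In this paper we prove Laukkarinen's theorem from scratch; see Theorem \ref{main}. No earlier sparse bound or lifting theorem is used. Three things make the proof short.
\begin{enumerate}
\item The cubes at which we stop are not the cubes on which we decompose the functions. We decompose on the usual maximal dyadic cubes $K$, and stop on entering $\bigcup 3K$. Every $K$ seen by a surviving piece of the operator is then smaller than the scale of that piece. This removes the Whitney decomposition and its boundary terms. The error has three terms, and two of them are immediate from the hypotheses.
\item In the third term we group all scales into blocks of equal length, so that a single geometric series replaces the case analysis. The regularity needed here follows from the identity \eqref{identity}.
\item The stopping cubes depend only on pointwise majorants of the two functions. An Auerbach basis and a choice of signs then reduce $n$ components to one.
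\end{enumerate}

Several ingredients are borrowed. Decomposing both functions and playing cancellation against a single scale estimate is the scheme of Conde-Alonso et al.\ \cite{CCDO}, Lacey \cite{Lac}, Oberlin \cite{Obe} and \cite{BRS}. Trading mean zero for an average of differences goes back, in this context, to \cite{Lac}, and our block length is the logarithmic cut-off of \cite{BRS}. Passing to convex bodies at each step of the iteration is the method of \cite{NPTV,Hyt}. Auerbach bases replace the John ellipsoid already in \cite{LL}, which also uses a randomization, there over stopping cubes rather than components. The last section is standard dyadic calculus in the style of Lerner and Nazarov \cite{LN}. Everything we need from these sources is proved below.

The paper is arranged as follows. Section 2 contains the one fact about convex bodies that we need. In Section 3 we give the hypotheses and state the theorem. Section 4 treats a single scale. In Section 5 we sum over the scales and obtain the theorem with tripled cubes, and in Section 6 we replace these by dyadic cubes.

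\section{Convex bodies in normed spaces}

As in \cite{Hyt,Lau}, all spaces are real. We write $\bar B_X$ for the closed unit ball of $X$.

\begin{dfntn}
Let $X,Y$ be normed spaces, $\vec x\in X^n$ and $\vec y\in Y^n$. We set
\begin{gather*}
\body{\vec x}_X\coloneqq\{(\langle x_i,x^*\rangle)_{i=1}^n: x^*\in\bar B_{X^*}\}\subset\R^n,\\
\body{\vec x}_X\cdot\body{\vec y}_Y\coloneqq\sup\{a\cdot b: a\in\body{\vec x}_X,\ b\in\body{\vec y}_Y\}.
\end{gather*}
A bilinear form $t$ acts on $n$-tuples by $t(\vec x,\vec y)\coloneqq\sum_{i=1}^n t(x_i,y_i)$.
\end{dfntn}

The next lemma is the Auerbach reduction of \cite{LL} followed by an average over signs.

\begin{lem}\label{auerbach}
Let $U\subset X$ and $V\subset Y$ be the spans of the components of $\vec x\in X^n$ and $\vec y\in Y^n$. There are $m\le n$ and vectors $u_1,\dots,u_m\in U$, $v_1,\dots,v_m\in V$ with
\[
\|u_k\|_X\le1,\qquad \|v_k\|_Y\le\body{\vec x}_X\cdot\body{\vec y}_Y,
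\]
such that every bilinear form $t$ on $U\times V$ satisfies
\[
|t(\vec x,\vec y)|\le\max_{\varepsilon\in\{-1,1\}^m}\Big|t\Big(\sum_k\varepsilon_ku_k,\sum_k\varepsilon_kv_k\Big)\Big|.
\]
\end{lem}

\begin{proof}
Let $m=\dim U$, which we may assume to be positive. Choose $u_1,\dots,u_m\in\bar B_U$ to maximize $|\det(u_1,\dots,u_m)|$, computed in any fixed basis of $U$. By Cramer's rule the coordinate functionals $u_k^*$ of the basis $(u_k)$ have norm at most one, and by Hahn--Banach they extend to elements of $\bar B_{X^*}$. Put $v_k\coloneqq\sum_i\langle x_i,u_k^*\rangle y_i$. For $y^*\in\bar B_{Y^*}$, the number $\langle v_k,y^*\rangle$ is the dot product of a point of $\body{\vec x}_X$ and a point of $\body{\vec y}_Y$, which gives the bound on $\|v_k\|_Y$. Since $x_i=\sum_k\langle x_i,u_k^*\rangle u_k$, we have
\[
t(\vec x,\vec y)=\sum_kt(u_k,v_k)=2^{-m}\sum_{\varepsilon\in\{-1,1\}^m}t\Big(\sum_k\varepsilon_ku_k,\sum_k\varepsilon_kv_k\Big).\qedhere
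\]
\end{proof}

\section{Setting and the main theorem}

Cubes are half-open, $\ell(Q)$ is the side length of $Q$, and $\D(Q)$ consists of $Q$ and the cubes obtained from it by repeated bisection. A \emph{dyadic lattice} is a family $\D$ of cubes in $\R^d$ with side lengths in $2^\Z$ such that $\D(Q)\subset\D$ for $Q\in\D$, any two members lie in a common $\D(Q)$ with $Q\in\D$, and every compact set is contained in a member. A subfamily $\mathscr Q\subset\D$ is \emph{$\gamma$-sparse} if there are pairwise disjoint measurable sets $E_Q\subset Q$, $Q\in\mathscr Q$, with $|E_Q|\ge\gamma|Q|$.

Fix Banach spaces $B_1,B_2$, exponents $1<p\le q<\infty$ and a number $\kappa>0$. For a Banach space $Z$, let $L^\infty_c(Z)$ be the space of bounded, compactly supported, strongly measurable functions $\R^d\to Z$. It contains the space $S_Z$ of finite sums $\sum a_i\one_{Q_i}$ with $a_i\in Z$ and $Q_i$ dyadic. We denote the norm of $Z$ by $|\cdot|$, and put $\Dil_tf(x)\coloneqq f(tx)$ and $\Delta_hf(x)\coloneqq f(x+h)-f(x)$.

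\begin{dfntn}[\cite{BRS,Lau}]
Let $T_j$, $j\in\Z$, be linear operators from $S_{B_1}$ to $B_2$-valued functions, and let $\widetilde T_j\coloneqq\Dil_{2^j}\circ\, T_j\circ\Dil_{2^{-j}}$. We call $T=\sum_{j=N_1}^{N_2}T_j$ a \emph{BRS operator} if, for all $j$, all $|h|\le1$ and all integers $M_1\le M_2$,
\begin{gather}
\supp\widetilde T_jf\subset\{x:\dist(x,\supp f)\le1\},\tag{T1}\label{T1}\\
\|\widetilde T_j\|_{L^p_{B_1}\to L^q_{B_2}}\le A_\circ,\tag{T2}\label{T2}\\
\|\widetilde T_j\Delta_h\|_{L^p_{B_1}\to L^q_{B_2}}\le B|h|^\kappa,\tag{T3}\label{T3}\\
\|\widetilde T_j^*\Delta_h\|_{L^{q'}_{B_2^*}\to L^{p'}_{B_1^*}}\le B|h|^\kappa,\tag{T4}\label{T4}\\
\Big\|\sum_{j=M_1}^{M_2}T_j\Big\|_{L^p_{B_1}\to L^{p,\infty}_{B_2}}\le A(p),\tag{T5}\label{T5}\\
\Big\|\sum_{j=M_1}^{M_2}T_j\Big\|_{L^{q,1}_{B_1}\to L^q_{B_2}}\le A(q).\tag{T6}\label{T6}
\end{gather}
\end{dfntn}

By \eqref{T2}, each $T_j$ extends continuously to $L^p_{B_1}$. The six conditions persist on $L^\infty_c$, as one sees by approximating a function by its dyadic conditional expectations. We may and do assume that $A_\circ>0$.

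Let $\avgL^r(Q,Z)$ be the Bochner space on $Q$ with the norm $\|f\|_{r,Q}\coloneqq(\fint_Q|f|^r)^{1/r}$. We abbreviate
\[
[\vec f,\vec g\,]_Q\coloneqq\body{\vec f\,}_{\avgL^p(Q,B_1)}\cdot\body{\vec g\,}_{\avgL^{q'}(Q,B_2^*)},\qquad
\mathcal C\coloneqq A(p)+A(q)+A_\circ\log\Big(2+\frac B{A_\circ}\Big),
\]
and write $\langle T\vec f,\vec g\,\rangle\coloneqq\sum_{i=1}^n\int\langle Tf_i(x),g_i(x)\rangle\dd x$. Implicit constants depend only on $d,p,q,\kappa$, and also on $\gamma$ where indicated.

\begin{thm}\label{main}
Let $T$ be a BRS operator and $0<\gamma<1$. For all $\vec f\in L^\infty_c(B_1)^n$ and $\vec g\in L^\infty_c(B_2^*)^n$ there is a finite $\gamma$-sparse collection $\mathscr Q$ of dyadic cubes, contained in one of $2^d$ fixed dyadic lattices, such that
\[
|\langle T\vec f,\vec g\,\rangle|\lesssim_\gamma\mathcal C\,n^2\sum_{Q\in\mathscr Q}|Q|\,\body{\vec f\,}_{\avgL^p(Q,B_1)}\cdot\body{\vec g\,}_{\avgL^{q'}(Q,B_2^*)}.
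\]
\end{thm}

Since $\frac1p+\frac1{q'}\ge1$, this contains \cite[Theorem 3.3]{Lau}, where the factor is $n^{\frac32+\frac1p+\frac1{q'}}$ and the components belong to $S_{B_1}$ and $S_{B_2^*}$. The case $n=1$ is \cite[Theorem 1.1]{BRS}. We do not claim that $n^2$ is optimal.

\begin{rmrk}
For $p<q$ the lattice cannot be prescribed in advance, so \cite[Theorem 3.3]{Lau} must also be read as allowing a choice of lattice. To see this, take $d=n=1$, $B_1=B_2=\R$, and $0\le\phi\in C_c^\infty(-1,1)$ with $\phi(0)>0$. For a single $j<0$ let $T=T_j$ be convolution with $2^{-j}\phi(2^{-j}\cdot)$, the other pieces being zero. Then $\mathcal C$ is bounded independently of $j$. Let $I$ be a unit interval of a given lattice, and let $f,g$ be the indicators of the two intervals of length $2^j$ adjacent to its midpoint. Then $\langle Tf,g\rangle\eqsim2^j$. Only $I$ and its ancestors contribute to a sparse form in this lattice, and together they give $O(2^{j(1+\frac1p-\frac1q)})=o(2^j)$ as $j\to-\infty$.

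A prescribed lattice does suffice if the cubes are tripled; see Proposition \ref{tripled}. It also suffices, trivially, if $p=q$. In that case $|Q|[\vec f,\vec g\,]_Q$ has the same value for all $Q$ containing the supports. If the value is zero, then $\langle T\vec f,\vec g\,\rangle=0$ by Lemma \ref{auerbach}, and otherwise one can take a long sparse chain of such cubes.
\end{rmrk}

\section{The single scale estimate}

In this section and the next, $\D$ is an arbitrary dyadic lattice, and the functions $f\in L^\infty_c(B_1)$, $g\in L^\infty_c(B_2^*)$ have one component. We redefine $T_j\coloneqq0$ for $j\notin[N_1,N_2]$. For $R\in\D$ with $\ell(R)=2^j$ let
\[
t_R(f,g)\coloneqq\langle T_j(\one_Rf),g\rangle=\langle T_j(\one_Rf),\one_{3R}\,g\rangle,
\]
where the equality is due to \eqref{T1}. Our block length is
\[
L\coloneqq d+\big\lceil\kappa^{-1}\log_2(2+B/A_\circ)\big\rceil,\qquad\text{so that}\quad A_\circ L\lesssim\mathcal C.
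\]

\begin{lem}\label{single}
Let $R\in\D$ and let $m\ge0$ be an integer. If $m\ge1$, assume that one of the functions $f,g$ has mean zero on every cube of $\D$ with side length $\delta\coloneqq2^{-mL}\ell(R)$. Then
\[
|t_R(f,g)|\lesssim2^{-m}A_\circ|R|\,\|f\|_{p,3R}\|g\|_{q',3R}.
\]
\end{lem}

\begin{proof}
We may replace $f$ and $g$ by $\one_Rf$ and $\one_{3R}\,g$, as this preserves the cancellation. Let $\ell(R)=2^j$ and
\[
N\coloneqq|R|^{\frac1q-\frac1p}\|f\|_{L^p}\|g\|_{L^{q'}}\lesssim|R|\,\|f\|_{p,3R}\|g\|_{q',3R}.
\]
Rescaling \eqref{T2} gives $|\langle T_jf,g\rangle|\le A_\circ N$, which is the case $m=0$.

Let $m\ge1$ and suppose that $f$ has the cancellation. Let $I(x)$ be the cube of $\D$ with side length $\delta$ that contains $x$, and put $f_h(x)\coloneqq f(x)\one_{I(x)}(x-h)$. Since $x\in I(x+h)$ if and only if $x+h\in I(x)$, we have
\[
\Delta_hf_h(x)=f(x+h)\one_{I(x)}(x+h)-f(x)\one_{I(x)}(x-h).
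\]
As $h$ runs over $[-\delta,\delta]^d$, the first term integrates to $\int_{I(x)}f=0$ and the second to $\delta^df(x)$. Therefore
\begin{equation}\label{identity}
f=-\delta^{-d}\int_{[-\delta,\delta]^d}\Delta_hf_h\dd h,\qquad |f_h|\le|f|.
\end{equation}
The integrand is a continuous $L^p_{B_1}$-valued function of $h$, so $T_j$ may be taken inside the integral. There $2^{-j}|h|\le\sqrt d\,2^{-mL}\le1$, and rescaling \eqref{T3} gives $|\langle T_j\Delta_hf_h,g\rangle|\le B(2^{-j}|h|)^\kappa N$. As $2^{\kappa L}\ge2+B/A_\circ$, we conclude that
\[
|\langle T_jf,g\rangle|\lesssim B\,2^{-\kappa mL}N\le2^{1-m}A_\circ N.
\]
If $g$ has the cancellation, apply \eqref{identity} to $g$ and use \eqref{T4} instead. The scaling factor is the same, because $\frac1{p'}-\frac1{q'}=\frac1q-\frac1p$.
\end{proof}

\section{Estimating the sum over all scales}

For $Q\in\D$ we define
\[
\Lambda_Q(f,g)\coloneqq\sum_{R\in\D(Q)}t_R(f,g)=\Big\langle\sum_{2^j\le\ell(Q)}T_j(\one_Qf),\one_{3Q}\,g\Big\rangle.
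\]
These sums have finitely many non-zero terms, and $\Lambda_Q=0$ if $\ell(Q)<2^{N_1}$. Conditions \eqref{T6} and \eqref{T5}, H\"older's inequality in Lorentz spaces and $\|\one_E\|_{L^{r,1}}\eqsim_r|E|^{1/r}$ give
\begin{equation}\label{testing}
\begin{split}
|\Lambda_Q(f,g)|&\lesssim A(q)\,|Q|\,\|f\|_\infty\|g\|_{q',3Q},\\
|\Lambda_Q(f,g)|&\lesssim A(p)\,|Q|\,\|f\|_{p,3Q}\|g\|_\infty.
\end{split}
\end{equation}
The following lemma is the main step. Note that $\mathcal P$ is chosen before $f$ and $g$.

\begin{lem}\label{step}
Let $Q\in\D$ and let $F,G\colon3Q\to[0,\infty)$ be bounded and measurable. There is a disjoint family $\mathcal P\subset\D(Q)$ with $\sum_{P\in\mathcal P}|P|\le\frac12|Q|$ such that the form $\Lambda\coloneqq\Lambda_Q-\sum_{P\in\mathcal P}\Lambda_P$ satisfies
\[
|\Lambda(f,g)|\lesssim\mathcal C\,|Q|\,\|F\|_{p,3Q}\|G\|_{q',3Q}
\]
whenever $|f|\le F$ and $|g|\le G$ on $3Q$.
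\end{lem}

\begin{proof}
Only the values on $3Q$ matter, so we let all functions vanish elsewhere. If $F$ or $G$ is zero almost everywhere, take $\mathcal P=\emptyset$. Otherwise we may assume by homogeneity that $\int F^p=\int G^{q'}=\frac143^{-d}|Q|$, and we have to show that $|\Lambda(f,g)|\lesssim\mathcal C|Q|$.

\medskip
\textbf{The stopping cubes.}
Put $H\coloneqq F^p+G^{q'}$. Let $\mathcal K$ be the family of maximal cubes $K\in\D$ with $\fint_KH>1$, and let
\[
\Omega\coloneqq\bigcup_{K\in\mathcal K}3K,\qquad\text{so that}\quad|\Omega|\le3^d\int H=\tfrac12|Q|.
\]
Let $\mathcal P$ consist of the maximal cubes of $\D(Q)$ that are contained in $\Omega$, and let $\mathcal T$ consist of all cubes of $\D(Q)$ that are not contained in $\Omega$. Then $\sum_{P\in\mathcal P}|P|\le\frac12|Q|$, the family $\mathcal T$ contains $Q$ and the parent of each $P\in\mathcal P$, and
\[
\Lambda=\sum_{R\in\mathcal T}t_R.
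\]

Let $R\in\mathcal T$. None of the $3^d$ dyadic cubes of side length $\ell(R)$ that make up $3R$ is contained in a cube $K\in\mathcal K$, for then we would have $R\subset3K\subset\Omega$. It follows that $\fint_{3R}H\le1$ and that
\begin{equation}\label{small}
K\in\mathcal K,\quad K\cap3R\neq\emptyset\quad\Longrightarrow\quad K\subset3R,\quad\ell(K)<\ell(R).
\end{equation}
By passing to the parent we also get $\fint_{3P}H\le2^d$ for $P\in\mathcal P$.

\medskip
\textbf{The terms with a bounded function.}
Write $f=f_0+b$ and $g=g_0+b^*$, where
\[
b\coloneqq\sum_{K\in\mathcal K}\one_K\Big(f-\fint_Kf\Big),\qquad b^*\coloneqq\sum_{K\in\mathcal K}\one_K\Big(g-\fint_Kg\Big).
\]
We have $\fint_KH\le2^d$ for $K\in\mathcal K$, and $H\le1$ almost everywhere outside these cubes. Hence $\|f_0\|_\infty,\|g_0\|_\infty\le2^d$, and so $|b|^p+|b^*|^{q'}\lesssim1+H$. Consequently
\begin{equation}\label{averages}
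\|g\|_{q',3R}+\|b\|_{p,3R}+\|b^*\|_{q',3R}\lesssim1\qquad\text{for }R\in\mathcal T\cup\mathcal P.
\end{equation}
We split
\[
\Lambda(f,g)=\Lambda(f_0,g)+\Lambda(b,g_0)+\Lambda(b,b^*).
\]
By \eqref{averages} and \eqref{testing}, applied to $Q$ and to each $P\in\mathcal P$,
\[
|\Lambda(f_0,g)|+|\Lambda(b,g_0)|\lesssim\big(A(q)+A(p)\big)\Big(|Q|+\sum_{P\in\mathcal P}|P|\Big)\lesssim\mathcal C|Q|.
\]

\medskip
\textbf{The cancellative term.}
For $R\in\mathcal T$ and $m\ge0$, let $b_{R,m}$ and $b^*_{R,m}$ be the restrictions of $b$ and $b^*$ to the union of those $K\in\mathcal K$ for which
\begin{equation}\label{block}
K\subset3R,\qquad2^{-(m+1)L}\ell(R)\le\ell(K)<2^{-mL}\ell(R).
\end{equation}
Both functions have mean zero on each cube of $\D$ with side length $2^{-mL}\ell(R)$. By \eqref{small}, $\one_{3R}\,b=\sum_mb_{R,m}$ in $L^p$ and $\one_{3R}\,b^*=\sum_mb^*_{R,m}$ in $L^{q'}$. With $x_{R,m}\coloneqq\|b_{R,m}\|_{p,3R}$ and $y_{R,m}\coloneqq\|b^*_{R,m}\|_{q',3R}$, Lemma \ref{single} therefore yields
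\[
|\Lambda(b,b^*)|\lesssim A_\circ\sum_{m,k\ge0}2^{-\max\{m,k\}}\sum_{R\in\mathcal T}|R|\,x_{R,m}\,y_{R,k}.
\]
By \eqref{averages} we have $x_{R,m}\lesssim1$. Young's inequality and $p\le q$ then give
\[
x_{R,m}\,y_{R,k}\le x_{R,m}^q+y_{R,k}^{q'}\lesssim x_{R,m}^p+y_{R,k}^{q'}.
\]
For fixed $K$ and $m$, condition \eqref{block} allows $L$ values of $\ell(R)$, and at most $3^d$ cubes $R$ for each value. Thus
\[
\sum_{R\in\mathcal T}|R|\,x_{R,m}^p\le\sum_{R\in\mathcal T}\int|b_{R,m}|^p\le3^dL\int_{3Q}|b|^p\lesssim L|Q|,
\]
and likewise $\sum_{R\in\mathcal T}|R|\,y_{R,k}^{q'}\lesssim L|Q|$. Since $\sum_{m,k\ge0}2^{-\max\{m,k\}}=6$, we obtain $|\Lambda(b,b^*)|\lesssim A_\circ L|Q|\lesssim\mathcal C|Q|$.
\end{proof}

We now return to $n$ components and iterate.

\begin{prop}\label{tripled}
For all $\vec f\in L^\infty_c(B_1)^n$ and $\vec g\in L^\infty_c(B_2^*)^n$ there is a finite $\frac12$-sparse family $\mathscr S\subset\D$ such that
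\[
|\langle T\vec f,\vec g\,\rangle|\lesssim\mathcal C\,n^2\sum_{Q\in\mathscr S}|Q|\,[\vec f,\vec g\,]_{3Q}.
\]
\end{prop}

\begin{proof}
Given $Q\in\D$, apply Lemma \ref{auerbach} to the restrictions of $\vec f$ and $\vec g$ to $3Q$, with $X=\avgL^p(3Q,B_1)$ and $Y=\avgL^{q'}(3Q,B_2^*)$. The bounded functions $F\coloneqq\sum_k|u_k(\cdot)|$ and $G\coloneqq\sum_k|v_k(\cdot)|$ satisfy
\[
\|F\|_{p,3Q}\le n,\qquad\|G\|_{q',3Q}\le n\,[\vec f,\vec g\,]_{3Q},
\]
and they majorize $\sum_k\varepsilon_ku_k$ and $\sum_k\varepsilon_kv_k$ for every choice of signs. Let $\mathcal P(Q)$ and $\Lambda$ be given by Lemma \ref{step} for these $F$ and $G$. Taking $t=\Lambda$ in Lemma \ref{auerbach}, we get
\begin{equation}\label{recursion}
|\Lambda_Q(\vec f,\vec g\,)|\le c\,\mathcal C\,n^2|Q|\,[\vec f,\vec g\,]_{3Q}+\sum_{P\in\mathcal P(Q)}|\Lambda_P(\vec f,\vec g\,)|,\qquad c=c(d,p,q,\kappa).
\end{equation}

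Choose $Q_0\in\D$ with $\supp\vec f\subset Q_0$ and $\ell(Q_0)\ge2^{N_2}$, so that $\langle T\vec f,\vec g\,\rangle=\Lambda_{Q_0}(\vec f,\vec g\,)$. Apply \eqref{recursion} to $Q_0$, then to the cubes of $\mathcal P(Q_0)$, and so on, discarding the cubes with $\ell(P)<2^{N_1}$, for which $\Lambda_P=0$. The side lengths decrease strictly, so the process ends after using a finite family $\mathscr S$ of cubes. The sets $E_Q\coloneqq Q\setminus\bigcup_{P\in\mathcal P(Q)}P$, $Q\in\mathscr S$, are pairwise disjoint and satisfy $|E_Q|\ge\frac12|Q|$.
\end{proof}

\section{From tripled cubes to dyadic cubes}

The rest of the argument does not involve the operator. For $\alpha\in\{-\frac13,\frac13\}^d$ let
\[
\D^\alpha\coloneqq\big\{2^k\big([0,1)^d+z+(-1)^k\alpha\big):k\in\Z,\ z\in\Z^d\big\}.
\]
Consecutive generations are nested because $3\alpha\in\Z^d$, and the cube of side length $2^k$ that contains the origin also contains $(-2^k/3,2^k/3)^d$. Hence each $\D^\alpha$ is a dyadic lattice. In each coordinate, the endpoints in generation $k$ for the two choices $\pm\frac13$ are at least $2^k/3$ apart, so a shorter interval avoids them for at least one choice. As $3<\frac{16}3$, every $Q\in\D$ therefore has a cube $\widehat Q$ in some $\D^\alpha$ with $3Q\subset\widehat Q$ and $\ell(\widehat Q)=16\,\ell(Q)$.

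\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathscr S$ and the sets $E_Q$ be as in Proposition \ref{tripled}. Restriction maps $\avgL^r(\widehat Q,Z)$ to $\avgL^r(3Q,Z)$ with norm at most $16^d$. Composing functionals with this map shows that $[\vec f,\vec g\,]_{3Q}\lesssim[\vec f,\vec g\,]_{\widehat Q}$. Moreover, a given cube equals $\widehat Q$ for at most $16^d$ cubes $Q\in\D$. With $\mathscr F^\alpha\coloneqq\{\widehat Q:Q\in\mathscr S\}\cap\D^\alpha$ we thus have
\begin{equation}\label{lattices}
|\langle T\vec f,\vec g\,\rangle|\lesssim\mathcal C\,n^2\sum_\alpha\sum_{V\in\mathscr F^\alpha}|V|\,[\vec f,\vec g\,]_V.
\end{equation}
For $V\in\mathscr F^\alpha$, the disjointness of the sets $E_Q$ gives
\begin{equation}\label{carleson}
\sum_{W\in\mathscr F^\alpha,\,W\subset V}|W|\le2\cdot16^d\sum_{Q\in\mathscr S,\,Q\subset V}|E_Q|\le2\cdot16^d\,|V|.
\end{equation}

Let $M\coloneqq\lceil2\cdot16^d/(1-\gamma)\rceil$. Divide $\mathscr F^\alpha$ into $M$ classes according to the residue modulo $M$ of the number of members of $\mathscr F^\alpha$ that contain a given cube. For $V\in\mathscr F^\alpha$, let $U_V$ be the union of the cubes in the class of $V$ that are strictly contained in $V$. Each point of $U_V$ lies in at least $M$ of the cubes $W$ in \eqref{carleson}, so that $|U_V|\le(1-\gamma)|V|$. Within one class the sets $V\setminus U_V$ are pairwise disjoint, and hence each class is $\gamma$-sparse. There are $2^dM$ classes altogether, and we let $\mathscr Q$ be one that contributes most to \eqref{lattices}.
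\end{proof}

\end{document}
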